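# On the number of equations defining the singular elements of a complex simple Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a complex simple Lie algebra of rank $\ell$, and let $\mathcal L$ be the ideal of the cone $\operatorname{Sing}\mathfrak g$ of singular elements. Kostant and Wallach defined this cone by a large module of equations. We show that the least number of equations grows only linearly with $\ell$. It lies between $2\ell+1$ and $\ell+d+1$, where $d$ is the least dimension of a flag variety of $\mathfrak g$. The two bounds agree in type $A$: the derogatory $m\times m$ matrices are the common zeros of $2m-1$ polynomials, and of no fewer. We also prove, for every $\mathfrak g$, that local cohomology with support in $\mathcal L$ is nonzero exactly in the degrees $3,5,\dots,2\ell+1$, and we identify the top module.

## 0. Introduction

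**0.1.** Let $\mathfrak g$ be a complex simple Lie algebra of rank $\ell$ and dimension $n$, with adjoint group $G$. Write $\operatorname{Reg}\mathfrak g$ for the set of $x\in\mathfrak g$ with $\dim\mathfrak g^x=\ell$, and $\operatorname{Sing}\mathfrak g$ for its complement, a closed cone of codimension 3. We regard $S(\mathfrak g)$ as the ring of polynomial functions on $\mathfrak g$, and denote by $\mathcal L$ the ideal of $\operatorname{Sing}\mathfrak g$.

In [KW], Kostant and Wallach study the span $M\subset\mathcal L$ of the maximal minors of the Jacobian matrix of the basic invariants. The zero set of $M$ is $\operatorname{Sing}\mathfrak g$, and they decompose $M$ under $G$. This system of equations is very large. For $\mathfrak{sl}(m)$ a single component of $M$ has dimension $\binom{2m-1}{m}$. The general theorem of [EE] reduces the number of equations to $n$, which is still quadratic in $\ell$. We ask how many equations are really needed.

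For a closed subset $Z$ of an affine variety $X$, the *arithmetic rank* $\operatorname{ara}(Z,X)$ is the least number of regular functions on $X$ whose common zero set is $Z$. Let $d$ be the least dimension of $G/P$, for $P$ a proper parabolic subgroup.

**Theorem 0.1.** *For every complex simple Lie algebra,*
$$2\ell+1\ \le\ \operatorname{ara}(\operatorname{Sing}\mathfrak g,\mathfrak g)\ \le\ \ell+d+1. \tag{0.1}$$
*The lower bound remains valid if entire functions are allowed as equations.*

The values are as follows.

| type | $A_\ell$ | $B_\ell,\ C_\ell$ | $D_\ell$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|
| $d$ | $\ell$ | $2\ell-1$ | $2\ell-2$ | 5 | 15 | 16 | 27 | 57 |
| $\ell+d+1$ | $2\ell+1$ | $3\ell$ | $3\ell-1$ | 8 | 20 | 23 | 35 | 66 |

A square matrix is *derogatory* if its minimal and characteristic polynomials differ. Equivalently, its traceless part is a singular element of $\mathfrak{sl}(m)$. In type $A$ we therefore obtain the exact answer.

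**Corollary 0.2.** *Let $m\ge2$. The derogatory complex $m\times m$ matrices are the common zeros of $2m-1$ polynomials in the entries, and are not the common zeros of $2m-2$ polynomials.*

Outside type $A$ we determine the order of growth of the arithmetic rank but not its exact value. Our equations are in general not homogeneous, and they generate $\mathcal L$ only up to radical.

**0.2.** The usual algebraic obstruction to defining a variety by few equations is local cohomology. Here we have an exact result in all types. Let $\mathfrak m\subset S(\mathfrak g)$ be the ideal of the origin.

**Theorem 0.3.** *One has*
$$H^i_{\mathcal L}(S(\mathfrak g))\ne0\iff i\in\{3,5,\dots,2\ell+1\}. \tag{0.2}$$
*Equivalently, $H^i(\operatorname{Reg}\mathfrak g,\mathcal O)$ is nonzero exactly for $i=0,2,\dots,2\ell$. Moreover, as graded $G$-modules and as $D$-modules,*
$$H^{2\ell+1}_{\mathcal L}(S(\mathfrak g))\cong H^n_{\mathfrak m}(S(\mathfrak g)). \tag{0.3}$$

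Theorem 4.5 is more precise. It computes the parabolic restriction to a Cartan subalgebra of each of these modules.

**0.3.** The closest earlier results concern determinantal varieties.

* Bruns and Schwänzl [BS] found their arithmetic rank. For $m\times m$ matrices of corank at least 2 it is $2m$. The derogatory matrices are the translates of these by scalars, but a projection does not in general preserve a bound on the number of equations.
* For skew-symmetric matrices of size $2\ell+1$ and corank at least 3, Barile [Ba] showed that the arithmetic rank is $2\ell+1$. Raicu, Weyman and Witt [RWW] found local cohomology in the degrees (0.2). For $\ell\ge2$ this variety is one of the two components of $\operatorname{Sing}\mathfrak{so}(2\ell+1)$.
* Recent results of the same kind for nullcones are in [JPSW].

In those cases a large group acts with finitely many orbits. In ours the orbits come in families, which we treat by stratifying $\mathfrak g$.

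The lower bound is proved in §1 by the topological method used in [BS]. Section 2 contains general constructions of equations, and §3 applies them to the strata. Theorem 0.3 is proved in §4. It rests on the exactness of parabolic restriction [Gu] and on the freeness of reflection arrangements.

## 1. Preliminaries

**1.1.** Varieties are reduced and may be reducible. Singular cohomology has complex coefficients. We write $\operatorname{Var}(f_1,\dots,f_m)$ for a common zero set, and $X_f=X\setminus\operatorname{Var}(f)$.

Fix a Borel subalgebra $\mathfrak b=\mathfrak h+\mathfrak n$, with groups $B\supset T$, root system $\Delta$ and Weyl group $W$. A *flat* is an intersection of root hyperplanes in $\mathfrak h$; we count $\mathfrak h$ itself as a flat. For $h\in\mathfrak h$ let $\mathfrak z(h)$ be the smallest flat containing $h$. It is the center of $\mathfrak g^h$. For a flat $\mathfrak z$ put $\mathfrak z^\circ=\{h\mid\mathfrak z(h)=\mathfrak z\}$.

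The centralizer of a flat $\mathfrak z$ of codimension $k$ is a Levi subalgebra $\mathfrak l$ of semisimple rank $k$. Let $L$ be the corresponding subgroup, $Z(L)$ its center, $N(L)$ its normalizer in $G$, and $\mathcal N_{\mathfrak l}$ the nilpotent cone of $\mathfrak l$. We use the following facts from [K1] and [K2].

* The cone $\mathcal N_{\mathfrak l}$ is normal. Its regular elements form one dense $L$-orbit, and each of them lies in a unique Borel subalgebra of $\mathfrak l$.
* The centralizer in $L$ of a regular nilpotent element is the product of $Z(L)$ and a unipotent group of dimension $k$.
* An element of $\mathfrak n\cap\mathfrak l$ is regular in $\mathfrak l$ exactly when all its coordinates along the simple root vectors of $\mathfrak l$ are nonzero.
* If $e\in\mathfrak n$ is regular, then $h+e$ is regular for every $h\in\mathfrak h$.

**1.2.** Let $\mathfrak g_k$ be the set of $x\in\mathfrak g$ whose semisimple part $x_s$ has a centralizer of semisimple rank $k$. Put $\mathfrak g_{\ge k}=\bigcup_{i\ge k}\mathfrak g_i$. Thus $\mathfrak g_{\ge0}=\mathfrak g$, and $\mathfrak g_\ell$ is the nilpotent cone.

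**Lemma 1.1.** *For each $k<\ell$ there is an invariant polynomial $\delta_k$ such that*
$$\mathfrak g_{\ge k+1}=\mathfrak g_{\ge k}\cap\operatorname{Var}(\delta_k). \tag{1.1}$$
*In particular $\mathfrak g_{\ge k}$ is closed and $\mathfrak g_k$ is affine.*

**Proof.** By Chevalley's theorem we may define $\delta_k$ by
$$\delta_k|_{\mathfrak h}=\sum_{\operatorname{codim}\mathfrak z=k}\ \ \prod_{\alpha\in\Delta,\ \alpha|_{\mathfrak z}\ne0}\alpha .$$
The term indexed by $\mathfrak z$ is nonzero at $h$ exactly when $\mathfrak z\subset\mathfrak z(h)$. So exactly one term is nonzero if $\operatorname{codim}\mathfrak z(h)=k$, and none is if $\operatorname{codim}\mathfrak z(h)>k$. QED

**Lemma 1.2.** *There is an isomorphism of varieties*
$$\mathfrak g_k\cong\coprod_{\mathfrak z}\ G\times^{N(L)}(\mathfrak z^\circ\times\mathcal N_{\mathfrak l}), \tag{1.2}$$
*where $\mathfrak z$ runs over the flats of codimension $k$ up to $W$. The point $g\cdot(z+y)$ is regular in $\mathfrak g$ exactly when $y$ is regular in $\mathfrak l$.*

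**Proof.** Let $\mathfrak l^\circ$ be the set of $x\in\mathfrak l$ for which $\operatorname{ad}x$ is invertible on $\mathfrak g/\mathfrak l$. This condition means that $\mathfrak g^{x_s}\subset\mathfrak l$. The action map $G\times^{N(L)}\mathfrak l^\circ\to\mathfrak g$ is étale, and the inverse image of $\mathfrak g_k$ is the term of (1.2) indexed by $\mathfrak z$. So the right side of (1.2) is étale over $\mathfrak g_k$. By the Jordan decomposition it maps bijectively onto $\mathfrak g_k$, hence isomorphically. Finally, $\mathfrak g^{z+y}=\mathfrak l^y$. QED

**1.3.** We can now prove the lower bound.

**Proposition 1.3.** *One has $H^{n+2\ell}(\operatorname{Reg}\mathfrak g)\cong\mathbb C$. Hence $\operatorname{Sing}\mathfrak g$ is not the common zero set of fewer than $2\ell+1$ entire functions.*

**Proof.** Put $U_k=\mathfrak g_k\cap\operatorname{Reg}\mathfrak g$. By Lemma 1.2 it is smooth of pure dimension $n-k$. Each component has a finite étale cover $G/L^y\times\mathfrak z^\circ$, with $y$ regular nilpotent in $\mathfrak l$. This cover is homotopy equivalent to $G/Z(L)\times\mathfrak z^\circ$, an affine variety of dimension $n$. Therefore $H^i(U_k)=0$ for $i>n$, and by Poincaré duality
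$$H^i_c(U_k)=0\qquad\text{for } i<n-2k. \tag{1.3}$$
It follows that the complement of $U_\ell$ in $\operatorname{Reg}\mathfrak g$ has $H^i_c=0$ for $i<n-2\ell+2$. Hence
$$H_c^{n-2\ell}(\operatorname{Reg}\mathfrak g)\cong H_c^{n-2\ell}(U_\ell)\cong H^n(U_\ell)^*\cong\mathbb C, \tag{1.4}$$
because $U_\ell$ is homotopy equivalent to $G$. Poincaré duality gives the first assertion.

Suppose $m$ entire functions define $\operatorname{Sing}\mathfrak g$. Then $\operatorname{Reg}\mathfrak g$ is a union of $m$ Stein open sets of dimension $n$, whose intersections are Stein. By Mayer–Vietoris its cohomology vanishes above degree $n+m-1$. Thus $m\ge2\ell+1$. QED

## 2. Constructions of set-theoretic equations

In this section $X$ is an affine variety, $A=\mathbb C[X]$, and $Z\subset X$ is a closed subset with ideal $I$. We put $U=X\setminus Z$.

**2.1.** The first lemma joins equations on a hypersurface to equations on its complement. The cost is a maximum plus one, instead of a sum. The lemma is in the spirit of Schmitt and Vogel [SV], and uses Nakayama's lemma as in [MK].

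**Lemma 2.1.** *Let $\delta\in A$. Suppose that*
$$\operatorname{ara}(Z\cap\operatorname{Var}(\delta),\operatorname{Var}(\delta))\le m\quad\text{and}\quad \operatorname{ara}(Z\cap X_\delta,X_\delta)\le m .$$
*Then $\operatorname{ara}(Z,X)\le m+1$.*

**Proof.** A function that vanishes on $Z\cap\operatorname{Var}(\delta)$ has a power in $I+(\delta)$. So there are $f_1,\dots,f_m\in I$ which define $Z$ on $\operatorname{Var}(\delta)$. After multiplying by a power of $\delta$, there are also $h_1,\dots,h_m\in I$ which define $Z$ on $X_\delta$.

Let $J=(h_1,\dots,h_m)A_\delta$. Replacing the $f_i$ by powers, we may assume $f_i\in J^2$. Put
$$g_i=f_i+\delta h_i\qquad(1\le i\le m).$$
Then $J=(g_1,\dots,g_m)+J^2$. A finitely generated idempotent ideal is principal, so $J=(\epsilon,g_1,\dots,g_m)$ for some $\epsilon\in J$. Choose $\kappa$ so large that $g_0=\delta^\kappa\epsilon$ comes from $I$.

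The functions $g_0,\dots,g_m$ all vanish on $Z$. On $X_\delta$ they generate $J$. On $\operatorname{Var}(\delta)$ one has $g_i=f_i$ for $i\ge1$. Hence their common zero set is $Z$. QED

**2.2.** The next lemma holds even when $Z$ is a divisor whose class has infinite order.

**Lemma 2.2.** *Suppose that $Z$ is, Zariski locally on $X$, the zero set of one function. Then $\operatorname{ara}(Z,X)\le2$.*

**Proof.** The inclusion $U\to X$ is an affine morphism, so $U$ is affine. Put $A'=\mathbb C[U]$.

Cover $X$ by open sets $X_{e_i}$, $1\le i\le m$, on which $Z$ is the zero set of some $a_i\in I$. On $U$ the function $e_i$ vanishes wherever $a_i$ does, so a power of $e_i$ lies in $a_iA'$. Replacing the $e_i$ by suitable multiples of these powers, we obtain
$$\sum_{i=1}^m e_i=1,\qquad e_i|_U=a_ib_i,\qquad e_i\in A,\quad a_i\in I,\quad b_i\in A'. \tag{2.1}$$
We prove the following statement by induction on $m$, for all pairs $(X,Z)$ with $U$ affine that admit a relation (2.1).

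$(*)$ *There are a nonconstant polynomial map $\Psi:\mathbb C^p\to\mathbb C^2$ without zeros, a morphism $\beta:U\to\mathbb C^p$, and a pair $F$ of elements of $I$, such that $F|_U=\Psi\circ\beta$.*

The zero set of such an $F$ is $Z$, so $(*)$ implies the lemma. For $m=1$ take $\Psi(s,t)=(s,1-st)$, $\beta=(a_1,b_1)$ and $F=(a_1,0)$.

Let $m>1$. Put $a=a_m$, $b=b_m$ and $\delta=1-e_m$, so that $\delta=1-ab$ on $U$. On $X_\delta$ the functions $e_i/\delta$, $i<m$, satisfy (2.1). By induction we obtain $\Psi,\beta,F$ for $X_\delta$. Let $q\ge1$ be the degree of $\Psi$, and let
$$\widehat\Psi(z,y)=y^q\Psi(z/y)$$
be its homogenization. Choose $v\in\mathbb C^p$ with $\widehat\Psi(v,0)\ne0$. Then choose $\kappa\ge1$ so large that $\delta^{\kappa-1}\beta$ extends to a morphism $\beta':U\to\mathbb C^p$, and $\delta^{\kappa q}F$ extends to a pair $F_0$ of elements of $\delta I$.

For an integer $\mu\ge1$ define $\Psi':\mathbb C^{p+2}\to\mathbb C^2$ by
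$$\Psi'(z,s,t)=\widehat\Psi\big((1-st)z+s^\mu v,\ (1-st)^\kappa\big). \tag{2.2}$$
If $st\ne1$, this is a nonzero multiple of a value of $\Psi$. If $st=1$, it equals $s^{\mu q}\widehat\Psi(v,0)$, which is nonzero. So $\Psi'$ has no zeros. It is nonconstant because $\Psi'(z,0,t)=\Psi(z)$.

On $U$ we have $\widehat\Psi(\delta\beta',\delta^\kappa)=F_0$. Indeed, both sides equal $\delta^{\kappa q}F$ where $\delta\ne0$, and both vanish where $\delta=0$. Expanding in powers of $a^\mu$ gives
$$\Psi'(\beta',a,b)=\widehat\Psi(\delta\beta'+a^\mu v,\ \delta^\kappa)=F_0+\sum_{i=1}^q a^{\mu i}R_i, \tag{2.3}$$
where the $R_i$ are pairs of elements of $A'$ that do not depend on $\mu$.

Since $X_a\subset U$, every element of $A'$, multiplied by a high enough power of $a$, is the restriction of an element of $aA\subset I$. So for large $\mu$ the right side of (2.3) is the restriction of a pair of elements of $I$. This proves $(*)$. QED

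**Proposition 2.3.** *Let $J\subset A$ be an ideal with zero set $Z$. Suppose that all fibers of the blow-up of $J$ have dimension at most $c$. Then $\operatorname{ara}(Z,X)\le c+2$.*

**Proof.** Let $\mathbf a=(a_0,\dots,a_p)$ generate $J$. The blow-up $\widetilde X$ is the closure in $X\times\mathbb P^p$ of the graph of $[\mathbf a]:U\to\mathbb P^p$.

We first show that one hypersurface of $\mathbb P^p$ can lower the maximal fiber dimension. Let $\widetilde Y\subset X\times\mathbb P^p$ be closed, with fibers over $X$ of dimension at most $c'$, where $c'\ge1$. Consider the pairs $(x,\Phi)$, with $\Phi$ a form of degree $D$, such that
$$\dim(\widetilde Y_x\cap\operatorname{Var}\Phi)\ge c'.$$
They form a closed set. An irreducible variety of positive dimension imposes at least $D+1$ linear conditions on $\Phi$. So for each $x$ the corresponding $\Phi$ form a finite union of subspaces of codimension at least $D+1$. If $D>\dim X$, some $\Phi$ therefore occurs for no $x$.

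Applying this $c$ times, we find forms $\Phi_1,\dots,\Phi_c$ of positive degree such that $\widetilde Y=\widetilde X\cap\operatorname{Var}(\Phi_1,\dots,\Phi_c)$ has finite fibers over $X$. Put
$$Y=\operatorname{Var}(\Phi_1(\mathbf a),\dots,\Phi_c(\mathbf a)).$$
Then $Z\subset Y$, and $Y\cap U$ is the image of the part of $\widetilde Y$ lying over $U$.

Let $z\in Z$. Choose a linear form $\Lambda$ with no zero on the finite set $\widetilde Y_z$. The image of $\widetilde Y\cap\operatorname{Var}\Lambda$ in $X$ is closed and does not contain $z$. Outside this image, $Z$ is the zero set of $\Lambda(\mathbf a)$ on $Y$. So Lemma 2.2 applies to $Z\subset Y$. Its two equations, extended to $X$, together with the $\Phi_i(\mathbf a)$ define $Z$. QED

## 3. The equations of $\operatorname{Sing}\mathfrak g$

**3.1.** We first find equations on nilpotent cones. Let $\mathfrak l$ be a Levi subalgebra, possibly $\mathfrak g$ itself. Let $P\subset L$ be a parabolic subgroup that contains $B\cap L$ and contains no simple factor of $L$. Let $\mathfrak u$ be the nilradical of its Lie algebra. Put $V=\wedge^{\dim\mathfrak u}\mathfrak l$, and let $v\in V$ span the top exterior power of $\mathfrak u$. The $L$-orbit of $[v]$ in $\mathbb P(V)$ is $L/P$.

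**Lemma 3.1.** *There is an $L$-equivariant morphism $\phi:\mathcal N_{\mathfrak l}\to V$ which vanishes exactly at the elements that are not regular in $\mathfrak l$, and whose image lies in the cone over $L/P$. If $N(L)$ preserves the $L$-conjugacy class of $P$, then the ideal generated by the coordinates of $\phi$ is $N(L)$-stable.*

**Proof.** The weight of $v$ is $\lambda=\sum c_i\alpha_i$, where the $\alpha_i$ are the simple roots of $\mathfrak l$. All the integers $c_i$ are positive, since $\mathfrak u$ contains the highest root space of each simple factor.

For $y\in\mathfrak n\cap\mathfrak l$ let $y_i$ be its coordinate along the root vector of $\alpha_i$. The group $B\cap L$ multiplies both $\prod y_i^{c_i}$ and $v$ by the character $\lambda$. Hence
$$(g,y)\longmapsto\Big(\prod_i y_i^{c_i}\Big)\,g\cdot v \tag{3.1}$$
is a morphism on the Springer resolution $L\times^{B\cap L}(\mathfrak n\cap\mathfrak l)$. It descends to a morphism $\phi$ on the normal variety $\mathcal N_{\mathfrak l}$. It is nonzero exactly when all $y_i\ne0$, that is, when $y$ is regular.

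A regular $y$ lies in the Lie algebra of a unique $L$-conjugate of $P$, and $\phi(y)$ spans the top exterior power of its nilradical. Suppose $w\in N(L)$ preserves the class of $P$. Then $w\circ\phi\circ w^{-1}$ is $L$-equivariant and has the same property. The regular elements form one dense orbit, so this morphism is a scalar multiple of $\phi$. QED

**Proposition 3.2.** *One has $\operatorname{ara}(\operatorname{Sing}\mathfrak g\cap\mathfrak g_\ell,\ \mathfrak g_\ell)\le d+1$.*

**Proof.** Apply Lemma 3.1 to $\mathfrak l=\mathfrak g$, with $\dim G/P=d$. Compose $\phi$ with $d+1$ linear forms on $V$ that have no common zero on $G/P$. QED

**3.2.** On the other strata we must allow for the action of $N(L)$ on the simple factors of $\mathfrak l$.

**Lemma 3.3.** *Suppose $\mathfrak l$ has semisimple rank $k<\ell$. Then $P$ can be chosen so that $N(L)$ preserves its $L$-conjugacy class and*
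$$\dim L/P\ \le\ \ell+d-k-2. \tag{3.2}$$

**Proof.** For $k=0$ take $P=L$. Assume now that $k\ge1$.

In type $A_\ell$, the subalgebra $\mathfrak l$ consists of block diagonal matrices, and $N(L)$ permutes the blocks. Take for $L/P$ the product of the projective spaces of the blocks. Its dimension is $k$, and $k\le2\ell-k-2$.

In the other types we choose, for each simple factor of $\mathfrak l$, a flag variety that is stable under all automorphisms of that factor. We make the same choice for isomorphic factors.

| factor | $A_s$ | $B_s$ | $C_s$ | $D_s,\ s\ge5$ | $D_4$ | $E_6$ | $E_7$ |
|---|---|---|---|---|---|---|---|
| variety | adjoint | quadric | $\mathbb P^{2s-1}$ | quadric | adjoint | adjoint | minuscule |
| dimension | $2s-1$ | $2s-1$ | $2s-1$ | $2s-2$ | 9 | 21 | 27 |

We make one exception. If $\mathfrak g$ has type $D_\ell$ and $\mathfrak l$ has a factor $D_4$, then $N(L)$ preserves the 8-dimensional subspace of the standard module on which this factor acts. In that case we use the 6-dimensional quadric.

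In types $B$, $C$, $D$ this gives $\dim L/P\le2k-1$. Since $d\ge2\ell-2$ and $k\le\ell-1$, inequality (3.2) follows. In types $G_2,F_4,E_6,E_7,E_8$ it gives $\dim L/P\le1,5,9,21,27$ respectively. In each case this is at most $d-1$, which implies (3.2). QED

**Proposition 3.4.** *For $k<\ell$ one has $\operatorname{ara}(\operatorname{Sing}\mathfrak g\cap\mathfrak g_k,\ \mathfrak g_k)\le\ell+d-k$.*

**Proof.** It suffices to treat one term $X=G\times^{N(L)}(\mathfrak z^\circ\times\mathcal N_{\mathfrak l})$ of (1.2). It is affine by Lemma 1.1. Choose $P$ as in Lemma 3.3.

The $N(L)$-stable ideal of Lemma 3.1 descends to an ideal $J$ on $X$ with zero set $X\cap\operatorname{Sing}\mathfrak g$. Blowing up commutes with the flat surjection $G\times\mathfrak z^\circ\times\mathcal N_{\mathfrak l}\to X$. So the fibers of the blow-up of $J$ are fibers of the closure of the graph of $[\phi]$ in $\mathcal N_{\mathfrak l}\times L/P$. They have dimension at most $\dim L/P$. Now apply Proposition 2.3 and (3.2). QED

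**Proof of Theorem 0.1.** The lower bound is Proposition 1.3. For the upper bound we show by descending induction on $k$ that
$$\operatorname{ara}(\operatorname{Sing}\mathfrak g\cap\mathfrak g_{\ge k},\ \mathfrak g_{\ge k})\ \le\ \ell+d+1-k. \tag{3.3}$$
For $k=\ell$ this is Proposition 3.2.

Let $k<\ell$, and apply Lemma 2.1 with $X=\mathfrak g_{\ge k}$, $\delta=\delta_k$ and $m=\ell+d-k$. Its first hypothesis is (3.3) for $k+1$, by (1.1). Its second hypothesis is Proposition 3.4. This proves (3.3) for $k$. The case $k=0$ is the theorem. QED

## 4. Local cohomology with support in $\operatorname{Sing}\mathfrak g$

**4.1.** We begin with some sheaves on $\mathfrak h$. Let $\Pi$ be the set of flats, ordered by inclusion. A *representation* $V$ of $\Pi$ consists of vector spaces $V_{\mathfrak y}$ and compatible maps $V_{\mathfrak y}\to V_{\mathfrak y'}$ for $\mathfrak y\subset\mathfrak y'$. It defines a sheaf on $\mathfrak h$ with stalk $V_{\mathfrak z(h)}$ at $h$, and this construction is exact.

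The indecomposable injective representation $I^{\mathfrak z}$ has value $\mathbb C$ at the flats contained in $\mathfrak z$, and value $0$ elsewhere. Its sheaf is the constant sheaf $\mathbb C_{\mathfrak z}$ on $\mathfrak z$.

Let $\sigma_{\mathfrak z}$ be the simple representation supported at $\mathfrak z$. The groups $\operatorname{Ext}^i(\sigma_{\mathfrak z},V)$ are computed by the normalized bar complex
$$C^i_{\mathfrak z}(V)=\bigoplus_{\mathfrak z=\mathfrak z_0\subsetneq\cdots\subsetneq\mathfrak z_i}V_{\mathfrak z_i},\qquad 0\le i\le\operatorname{codim}\mathfrak z. \tag{4.1}$$
In a minimal injective resolution of $V$, the multiplicity of $I^{\mathfrak z}$ in degree $i$ is the dimension of this Ext group.

Let $\mathcal S_a$ and $\mathcal F_j$ be the sheaves of the representations $\mathfrak y\mapsto S^a\mathfrak y$ and $\mathfrak y\mapsto\wedge^j(\mathfrak h/\mathfrak y)$. Their stalks are
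$$(\mathcal S_a)_h=S^a\mathfrak z(h),\qquad(\mathcal F_j)_h=\wedge^j(\mathfrak h/\mathfrak z(h)). \tag{4.2}$$

The next proof adapts the depth argument used for free arrangements by Yuzvinsky [Y] and by Brandt and Terao [BT].

**Proposition 4.1.** *For every $a\ge0$ the complex $\mathcal S_a[\ell]$ is perverse.*

**Proof.** For a flat $\mathfrak y$, let $D_{\mathfrak y}$ be the module of polynomial vector fields on $\mathfrak h$ that are tangent to every root hyperplane containing $\mathfrak y$. These hyperplanes form a reflection arrangement, so $D_{\mathfrak y}$ is free over $\mathbb C[\mathfrak h]$ (see [OT], Chapter 6). Grade it by the degree of the coefficients. Its part of degree zero is $\mathfrak y$.

Thus $E_{\mathfrak y}=S^a_{\mathbb C[\mathfrak h]}D_{\mathfrak y}$ defines a representation $E$ of $\Pi$ by graded free modules. Its part of degree zero is $\mathfrak y\mapsto S^a\mathfrak y$.

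Fix a flat $\mathfrak z$ of codimension $k$. We claim that $C_{\mathfrak z}(E)$ becomes exact after localization at any point $h\notin\mathfrak z$. Let $c(\mathfrak y)$ be the smallest flat containing $\mathfrak y$ and $h$. Only the hyperplanes through $h$ matter locally, so $E_{\mathfrak y}$ and $E_{c(\mathfrak y)}$ have the same localization at $h$. The localized representation is therefore the pullback under $c$ of a representation of the poset of flats containing $h$.

Take a finite injective resolution of the latter representation. For a flat $\mathfrak y'$ containing $h$ one has $c(\mathfrak y)\subset\mathfrak y'$ if and only if $\mathfrak y\subset\mathfrak y'$. So the pullback of this resolution is a finite resolution by sums of the $I^{\mathfrak y'}$ with $h\in\mathfrak y'$. All these flats differ from $\mathfrak z$, so all Ext groups from $\sigma_{\mathfrak z}$ vanish. This proves the claim.

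The cohomology of $C=C_{\mathfrak z}(E)$ is thus supported on $\mathfrak z$, and so $C\simeq R\Gamma_{\mathfrak z}C$. The terms of $C$ are free and lie in nonnegative degrees. The local cohomology of a free module along $\mathfrak z$ vanishes below degree $k$. Hence $H^i(C)=0$ for $i<k$. By (4.1), $C$ has cohomology only in degree $k$, and the same holds for its part of degree zero.

It follows that $\mathcal S_a$ has a resolution whose $i$-th term is a sum of sheaves $\mathbb C_{\mathfrak z}$ with $\operatorname{codim}\mathfrak z=i$. So $\mathcal S_a[\ell]$ is an iterated extension of the perverse sheaves $\mathbb C_{\mathfrak z}[\dim\mathfrak z]$. QED

**Proposition 4.2.** *For $0\le j\le\ell$ the complex $\mathcal F_j[\ell-j]$ is a nonzero perverse sheaf.*

**Proof.** The Koszul complexes of the inclusions $\mathfrak y\subset\mathfrak h$ give an exact sequence
$$0\to\mathcal S_j\to\mathcal S_{j-1}\otimes\mathfrak h\to\cdots\to\mathcal S_0\otimes\wedge^j\mathfrak h\to\mathcal F_j\to0. \tag{4.3}$$
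By Proposition 4.1, $\mathcal F_j[\ell]$ lies in perverse degrees at least $-j$. So $\mathcal F_j[\ell-j]$ lies in perverse degrees at least $0$. It also lies in perverse degrees at most $0$, because the support of $\mathcal F_j$ has dimension $\ell-j$. Its stalk at $0$ is nonzero. QED

**4.2.** Consider the diagram of quotient stacks
$$\mathfrak g/G\ \xleftarrow{\ \iota\ }\ \mathfrak b/B\ \xrightarrow{\ \pi\ }\ \mathfrak h/T .$$
On equivariant constructible derived categories, parabolic restriction $\operatorname{Res}=\pi_!\iota^*$ is left adjoint to parabolic induction $\operatorname{Ind}=\iota_*\pi^!$. The map $\iota$ is proper and $\pi$ is smooth of relative dimension zero, so $\operatorname{Ind}$ commutes with Verdier duality $\mathbb D$.

We use the theorem that *both functors are exact for the perverse $t$-structure*. This is [Gu], Theorem B, which is stated there for $D$-modules and for the Verdier dual of our $\operatorname{Res}$.

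Let $u:\operatorname{Reg}\mathfrak g\to\mathfrak g$ be the inclusion, and put
$$K=u_!\mathbb C[n].$$

**Proposition 4.3.** *The cohomology sheaves of $\operatorname{Res}K$ are $\mathcal H^{-\ell-j}(\operatorname{Res}K)=\mathcal F_j$ for $0\le j\le\ell$. All others vanish.*

**Proof.** Let $\mathfrak b'=\mathfrak b\cap\operatorname{Reg}\mathfrak g$, and let $p:\mathfrak b'\to\mathfrak h$ be the projection. It is smooth of relative dimension $(n-\ell)/2$. The complex underlying $\operatorname{Res}K$ is
$$p_!\mathbb C[n]=p_!p^!\mathbb C[\ell].$$
So the stalk of $\mathcal H^{-\ell-j}$ at $h$ is the homology group $H_j(p^{-1}(h))$.

The $B$-orbit of a point of $p^{-1}(h)$ has dimension at least $\dim B-\ell=\dim\mathfrak n$. It is therefore open in $h+\mathfrak n$, and $p^{-1}(h)$ is a single orbit. Fix a regular $e\in\mathfrak n$. Then the map
$$B\times\mathfrak h\to\mathfrak b',\qquad(b,h)\mapsto b\cdot(h+e),$$
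is smooth, surjective, and compatible with the projections to $\mathfrak h$. Its trace map gives a morphism from the constant sheaf $H_j(B)=\wedge^j\mathfrak h$ to $\mathcal H^{-\ell-j}(\operatorname{Res}K)$. On the stalk at $h$ this is the map on homology induced by $B\to B/B^{h+e}$.

Under the unipotent radical of $B$, the element $h+e$ is conjugate to $h+y$ with $y$ regular nilpotent in $\mathfrak l=\mathfrak g^h$. So the image of $B^{h+e}$ in $T$ is $Z(L)$, whose Lie algebra is $\mathfrak z(h)$. The map $B/B^{h+e}\to T/Z(L)$ is a fibration with contractible fibers. The map on stalks is therefore the natural surjection
$$\wedge^j\mathfrak h\to\wedge^j(\mathfrak h/\mathfrak z(h)).$$
A quotient of a sheaf is determined by the kernels on stalks, so this quotient is $\mathcal F_j$. QED

The functor $\operatorname{Res}$ annihilates some nonzero perverse sheaves. We must check that none of them occurs in $K$.

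**Proposition 4.4.** *If $\mathcal P$ is a simple constituent of a perverse cohomology sheaf of $K$, then $\operatorname{Res}\mathcal P\ne0$.*

**Proof.** We consider only simple equivariant perverse sheaves of geometric origin. Call such a sheaf $\mathcal P$ *principal* if $\operatorname{Res}\mathcal P\ne0$.

If $\mathcal P$ is principal, choose a simple quotient $\mathcal A$ of $\operatorname{Res}\mathcal P$. Adjunction gives a nonzero map $\mathcal P\to\operatorname{Ind}\mathcal A$. The target is perverse, and it is semisimple by the decomposition theorem [BBD]. So $\mathcal P$ is a direct summand of $\operatorname{Ind}\mathcal A$. Conversely, any simple summand of an induced perverse sheaf is principal, by adjunction. Hence $\mathbb D$ preserves the class of principal sheaves.

Suppose $\mathcal P$ is principal and $\mathcal Q$ is not. For every $i$, the space $\operatorname{Hom}(\mathcal Q,\mathcal P[i])$ is a summand of
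$$\operatorname{Hom}(\mathcal Q,\operatorname{Ind}\mathcal A[i])=\operatorname{Hom}(\operatorname{Res}\mathcal Q,\mathcal A[i])=0 .$$
By duality, $\operatorname{Hom}(\mathcal P,\mathcal Q[i])=0$ as well.

The two classes are thus orthogonal in both directions. So $K=K'\oplus K''$, where $K'$ has only principal constituents and $K''$ has none. But $\operatorname{End}K=H^0_G(\operatorname{Reg}\mathfrak g)=\mathbb C$, and $K'\ne0$ by Proposition 4.3. Hence $K''=0$. QED

**4.3.** We now combine these results.

**Theorem 4.5.** *The perverse sheaf ${}^pH^i(K)$ is nonzero exactly when $i=-2j$ with $0\le j\le\ell$. For these $j$,*
$$\operatorname{Res}\,{}^pH^{-2j}(K)\cong\mathcal F_j[\ell-j]. \tag{4.4}$$
*The de Rham complex of the $D$-module $H^i(\operatorname{Reg}\mathfrak g,\mathcal O)$ is $\mathbb D\,{}^pH^{-i}(K)$.*

**Proof.** By Proposition 4.3, $\operatorname{Res}K$ is an iterated extension of the complexes
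$$\mathcal F_j[\ell+j]=(\mathcal F_j[\ell-j])[2j].$$
By Proposition 4.2, the $j$-th of these is concentrated in perverse degree $-2j$. So $\operatorname{Res}K$ has perverse cohomology $\mathcal F_j[\ell-j]$ in degree $-2j$, and none in other degrees. The first two assertions now follow from the exactness of $\operatorname{Res}$ and Proposition 4.4.

The last assertion is the Riemann–Hilbert correspondence, which takes $Ru_*\mathcal O$ to $Ru_*\mathbb C[n]=\mathbb DK$. QED

**Proof of Theorem 0.3.** Since $\operatorname{Sing}\mathfrak g$ has codimension greater than 1, the module $H^i_{\mathcal L}(S(\mathfrak g))$ vanishes for $i\le1$. For $i\ge2$ it equals $H^{i-1}(\operatorname{Reg}\mathfrak g,\mathcal O)$. So (0.2) follows from Theorem 4.5.

Put $\mathcal P={}^pH^{-2\ell}(K)$. The sheaf $\mathcal F_\ell$ is a skyscraper of rank one. By (4.4) and Proposition 4.4, $\mathcal P$ is therefore simple.

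By Artin's theorem, a perverse sheaf on the affine variety $\mathfrak g$ has no compactly supported cohomology in negative degrees. As $\mathcal P$ is the lowest perverse cohomology sheaf of $K$, equation (1.4) gives
$$H^0_c(\mathfrak g,\mathcal P)=H_c^{-2\ell}(\mathfrak g,K)=H_c^{n-2\ell}(\operatorname{Reg}\mathfrak g)\ne0 .$$
The sheaf $\mathcal P$ is equivariant under dilations. Hence $H^0_c(\mathfrak g,\mathcal P)=\operatorname{Hom}(\mathbb C_0,\mathcal P)$, where $\mathbb C_0$ is the skyscraper at the origin. Since $\mathcal P$ is simple, $\mathcal P\cong\mathbb C_0$.

The corresponding $D$-module is $H^n_{\mathfrak m}(S(\mathfrak g))$. An isomorphism of $D$-modules respects the Euler operator and the adjoint vector fields, hence the grading and the action of $G$. This proves (0.3). QED

**Remark 4.6.** By (4.3) and the proof of Proposition 4.1, the composition factors of (4.4) are of the form $\mathbb C_{\mathfrak z}[\dim\mathfrak z]$. Let $e_j(\mathfrak z)$ be their multiplicities, and let $\mu_\Pi$ be the Möbius function of $\Pi$. Taking Euler characteristics of stalks and inverting gives
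$$\sum_j e_j(\mathfrak z)\,t^j=(-1)^{\operatorname{codim}\mathfrak z}\sum_{\mathfrak y\supset\mathfrak z}\mu_\Pi(\mathfrak z,\mathfrak y)\,(1-t)^{\operatorname{codim}\mathfrak y}. \tag{4.5}$$
For $\mathfrak z=0$ in type $A_\ell$ the coefficients are the Eulerian numbers. For example, one obtains $t+t^2$ in type $A_2$ and $t+4t^2+t^3$ in type $A_3$.
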